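\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\renewcommand{\d}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\e}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\Cau}{\mathcal C}
\newcommand{\diff}{\mathrm d}
\newcommand{\dA}{\,\diff A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

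\title[The remainder in the density theorem for Fekete sets]{The sharp remainder in the density theorem for weighted Fekete sets and regularity of the droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31A15; 30E10; 35R35; 11K38; 82B21}
\keywords{Weighted Fekete set; droplet; discrepancy; screening; obstacle problem}

\begin{abstract}
Let $Q$ be a potential which is $C^3$-smooth and strictly subharmonic near its droplet. Ameur and Ortega-Cerd\`a proved that a disk of radius $R/\sqrt n$ in the bulk contains $R^2\Delta Q+o(R^2)$ points of an $n$-Fekete set. We find the size of the remainder, measured by Jensen's integrated counting function, at every point of the support of the equilibrium measure. It never exceeds $\log R+O(1)$. It is bounded at interior points and at regular boundary points, and it reaches $\log R$ at every singular point. The Fekete polynomials obey a two-sided estimate of sine type in the whole plane if and only if there are no singular points. For an arbitrary droplet we also show that the unintegrated remainder has the exact order $\sqrt R$ in quadratic mean.
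\end{abstract}

\maketitle

The subject of this paper is the error term in the theorem of Ameur and Ortega-Cerd\`a \cite{AOC} on Beurling--Landau densities of weighted Fekete sets. After one integration in the radius, the error turns out to be bounded, except at the singular points of the droplet. The proof compares a Fekete set with a configuration in which one point has been moved far away, while the others make room for the change by flowing inside two cones. The singular points are treated by a blow-up argument for the obstacle problem.

\section{Fekete sets and their counting functions}

\subsection{Potentials and droplets}
We adopt the setting of \cite{AOC}. Thus $\Delta=\d\dbar$, $\diff A=\diff x\,\diff y/\pi$, and $D(z;r)$ is an open disk. The potential $Q:\C\to\R\cup\{+\infty\}$ is lower semicontinuous, finite on a set of positive capacity, and such that $Q(z)/\log|z|\to+\infty$ as $z\to\infty$. Let $\wh Q$ be the upper envelope of those subharmonic minorants of $Q$ which are at most $\log_+|z|^2+O(1)$. The \emph{droplet} is the compact set $S=\{Q=\wh Q\}$.

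Our only further hypothesis is the one in \cite{AOC}: \emph{in a neighbourhood of $S$, the function $Q$ is of class $C^3$ and $\Delta Q>0$.} The equilibrium measure $\diff\sigma=\1_S\Delta Q\dA$ then has mass one, and
\begin{equation}\label{frost}
\wh Q(z)=\int\log|z-\zeta|^2\,\diff\sigma(\zeta)+\text{const.},
\end{equation}
see \cite{ST,HM}. We put $\Sigma=\supp\sigma\subset S$.

\begin{defn}
A point $p\in\Sigma$ is \emph{singular} if $A(S\cap D(p;r))=o(r^2)$ as $r\to0$. The other points of $\Sigma$ are \emph{regular}.
\end{defn}

By Caffarelli's theorem (Fact \ref{caf1}), a regular point is either interior to $S$ or lies on a $C^1$ arc which has $S$ on one side. Cusps and double points are singular.

\subsection{The remainder in the density theorem}
An \emph{$n$-Fekete set} $\F_n=\{z_{n1},\dots,z_{nn}\}$ is a minimizer of
$$\sum_{i\ne j}\log|z_i-z_j|^{-1}+n\sum_{j=1}^nQ(z_j).$$
It is contained in $S$ by \cite[Theorem III.1.2]{ST}. We fix an arbitrary Fekete set for each $n$.

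\begin{defn}
For $z\in\C$ and $R\ge1$, the \emph{remainder} and the \emph{integrated remainder} are
$$E_n(z,R)=\#\bigl(\F_n\cap D(z;R/\sqrt n)\bigr)-n\sigma\bigl(D(z;R/\sqrt n)\bigr),\qquad
J_n(z,R)=\int_1^RE_n(z,t)\,\frac{\diff t}t.$$
\end{defn}

The main theorem of \cite{AOC} says that $\limsup_n|E_n(z_n,R)|=o(R^2)$ as $R\to\infty$, provided that $\dist(z_n,\C\setminus S)\ge3\log^2n/\sqrt n$. This has since been improved to $O(R)$, see \S\ref{earlier}, which gives $J_n=O(R)$ in the same regime. Our main result is the following.

\begin{thm}\label{T1}
\begin{enumerate}
\item There is a constant $C$, depending only on $\max_S\Delta Q$, such that for all $n$, all $z\in\C$ and all $R\ge1$,
$$|J_n(z,R)|\le\log R+C,\qquad |E_n(z,R)|\le CR.$$
\item If $p\in\Sigma$ is regular, there are $\delta>0$ and $C$ such that for all $n\ge2$,
$$|J_n(z,R)|\le C,\qquad z\in D(p;\delta),\quad 1\le R\le\sqrt n/\log^2n.$$
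\item If $p\in\Sigma$ is singular, there is a sequence $z_n\to p$ in $S$ such that
$$\limsup_{n\to\infty}J_n(z_n,R)\ge\log R\qquad\text{for every }R\ge1.$$
\end{enumerate}
\end{thm}

The proof is in \S\ref{pT1}.

\begin{rem}
By (1), the Beurling--Landau densities of $(\F_n)$ along any sequence are those of $(n\sigma)$. They equal $1$ if $\sqrt n\dist(z_n,\C\setminus S)\to\infty$, and $1/2$ if $z_n$ tends to a regular boundary point with $\sqrt n\dist(z_n,\d S)$ bounded. If, in the first case, $z_n$ tends to a regular point $p$, then (2) gives
$$\limsup_{n\to\infty}\Bigl|\int_1^R\#\bigl(\F_n\cap D(z_n;t/\sqrt n)\bigr)\frac{\diff t}t-\frac12\Delta Q(p)R^2\Bigr|\le C,\qquad R\ge1.$$
If $z_n\in\d S$ tends to a regular point, the same holds with $1/4$ in place of $1/2$.
\end{rem}

\subsection{Regular droplets}
In the absence of singular points the estimate is global. It then becomes a statement about the \emph{Fekete polynomial} $P_n(z)=\prod_j(z-z_{nj})$. We write $a\asymp b$ if $a/b$ lies between positive constants depending only on $Q$.

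\begin{thm}\label{T2}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Every point of $\Sigma$ is regular.
\item[(b)] $J_n(z,R)$ is bounded uniformly in $n\ge1$, $z\in\C$ and $R\ge1$.
\item[(c)] For all $n\ge1$ and $z\in\C\setminus\F_n$,
$$|P_n(z)|\asymp\min\bigl\{1,\sqrt n\dist(z,\F_n)\bigr\}\exp\Bigl(n\int\log|z-\zeta|\,\diff\sigma(\zeta)\Bigr).$$
\end{enumerate}
\end{thm}

The droplet may have holes and several components, and it may be larger than $\Sigma$. To state some consequences, consider the weighted Lagrange polynomials
$$\ell_j(z)=\e^{-n(Q(z)-Q(z_{nj}))/2}\prod_{i\ne j}\frac{z-z_{ni}}{z_{nj}-z_{ni}}.$$
The definition of a Fekete set gives directly $|\ell_j|\le1$, and so $\sum_j|\ell_j|\le n$.

\begin{cor}\label{coro}
Suppose that every point of $\Sigma$ is regular.
\begin{enumerate}
\item If $f\in C^2(\C)$ is supported in a disk of radius $r\ge1/\sqrt n$, then
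$$\Bigl|\sum_jf(z_{nj})-n\int f\,\diff\sigma\Bigr|\le Cr^2\|\Delta f\|_\infty.$$
\item We have $|\ell_j(z)|\le C/(1+\sqrt n|z-z_{nj}|)$ on $\C$, and $\sup_\C\sum_j|\ell_j|\asymp\sqrt n$.
\end{enumerate}
\end{cor}

The theorem and the corollary are proved in \S\ref{pT2}.

\subsection{The remainder in quadratic mean}
One may also keep the radius fixed and let the center vary. Here the singular points do no harm.

\begin{thm}\label{T3}
There are $C,c>0$, depending only on $\max_S\Delta Q$, such that for all $n$, all $p\in\C$ and all $R\ge1$,
\begin{align}
\frac n{R^2}\int_{D(p;R/\sqrt n)}E_n(z,R)^2\dA(z)&\le CR,\label{upper}\\
\frac1R\int_R^{2R}\int_\C E_n(z,t)^2\dA(z)\,\diff t&\ge cR.\label{lower}
\end{align}
\end{thm}

See Section \ref{smean} for the proof. For $R\le\sqrt n$, a covering argument and \eqref{upper} bound the left side of \eqref{lower} by a constant times $R$. The order $\sqrt R$ is therefore exact, for every potential and at all these scales.

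\subsection{An open question}
Without averaging, the uniform bound $|E_n|\le CR$ cannot be improved.

\begin{prop}\label{gin}
If $Q=|z|^2$, there is $c>0$ such that $\F_n\subset D(0;1-c/\sqrt n)$ for all $n\ge2$. Hence $E_n(0,R)\ge2cR$ for $R=\sqrt n-c$.
\end{prop}

This is shown in Section \ref{sgin}. We do not know whether $\limsup_n|E_n(z_n,R)|=o(R)$ for every sequence $(z_n)$ in the bulk. If a lattice occurs as a local limit of Fekete sets, the search for the best exponent runs into the Gauss circle problem.

\subsection{Earlier work and related topics}\label{earlier}
In \cite{AOC} the boundary density $1/2$ was established for $Q=|z|^2$ and conjectured for real-analytic potentials. Ameur \cite{A} proved it under a hypothesis on the limiting correlation kernels, and found the density $0$ at cusps and double points. Ameur and Romero \cite{AR} treated real-analytic potentials with a smooth connected droplet, with remainder $O(R^{5/3}\log R)$. For squares in the bulk, the remainder $O(R)$ is due to Rota Nodari and Serfaty \cite{RS}; see also \cite{AS}. The best earlier bounds for disks that we know of are those of Marceca and Romero \cite{MR}. They obtain $O(R)$ in the bulk, and $O(R\sqrt{\log R}\log\log R)$ at the boundary under the hypotheses of \cite{AR}. The papers \cite{AR,AS,MR} also deal with positive temperatures, which we do not.

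Closest to Corollary \ref{coro}(1) is a theorem of Lebl\'e and Serfaty \cite[Theorem 3]{LS}. For $Q\in C^{3,1}$ they find the limit of $\sum f(z_{nj})-n\int f\,\diff\sigma$, which is more than a bound. Their $f$ is a rescaled $C^{2,1}$ function supported in the interior, or a fixed $C^{3,1}$ function if the boundary is regular, with extra conditions when there are several components. This does not cover small windows at the boundary, nor the logarithm behind $J_n$, which involves all scales at once. At a fixed positive temperature the analogue of Theorem \ref{T2}(c) fails by a power of $n$, see \cite{LLZ,P}.

Functions satisfying estimates like (c) are traditionally built by placing the zeros by hand \cite{LM,MMO,BEMO}. Our point is that the minimizers of the energy have this property by themselves. On compact surfaces, Hedenmalm and Xie \cite{HX} derive discrepancy estimates from an assumed bound on the potential.

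The idea of moving all points along a vector field and expanding the energy is taken from the transport method of \cite{LS}, and the screening of a point defect by the displacement of its neighbours is familiar in the physics of Wigner crystals. What lets us reach the boundary is that the screening can be carried out inside an arbitrarily narrow cone, at a bounded cost. The Fourier argument for \eqref{lower} is Beck's \cite{Be}, and for lattices \eqref{upper} goes back to Kendall \cite{K}.

\section{The potential of a Fekete set}

In this section we state three lemmas and deduce Theorems \ref{T1} and \ref{T2} from them.

\subsection{Rescaling and notation}
Put $x_j=\sqrt n\,z_{nj}$, $X=\{x_1,\dots,x_n\}$, $\Omega=\sqrt n\,S$, and $\rho(z)=(\Delta Q)(z/\sqrt n)$. Define
$$\mu=\sum_j\delta_{x_j},\qquad\diff m=\1_\Omega\,\rho\dA,\qquad\nu=\mu-m,\qquad W(z)=\int\log|z-\zeta|^2\,\diff m(\zeta).$$
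Then $\nu(\C)=0$ and $E_n(z/\sqrt n,R)=\nu(D(z;R))$. By \eqref{frost} we can choose the constant in $V(z)=nQ(z/\sqrt n)+\text{const.}$ so that $V\ge W$, with equality on $\Omega$. The configuration $X$ minimizes
$$H(y_1,\dots,y_n)=-\sum_{i\ne j}\log|y_i-y_j|+\sum_jV(y_j).$$
We shall study the potential of $\nu$ and its truncation,
$$U(z)=\sum_j\log|z-x_j|^2-W(z),\qquad u(z)=\sum_j\log_+|z-x_j|^2-W(z).$$
Both vanish at infinity, and $\Delta U\dA=\nu$. We also write
$$\lambda(z)=u(z)-U(z)=\sum_j\log_+|z-x_j|^{-2},\qquad U_j(z)=U(z)-\log|z-x_j|^2,\qquad a_j=U_j(x_j).$$
The mean value of $f$ on the circle $\d D(z;r)$ is denoted by $M_rf(z)$. We set
$$K=\max\{1,\max\nolimits_S\Delta Q\},\qquad s=(\e K)^{-1/2}.$$
Constants $C,c>0$ and $O$-constants never depend on $n$ or on the choice of $\F_n$.

\subsection{The main lemmas}
The first lemma holds for every droplet, with constants depending only on $K$.

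\begin{lem}\label{L1}
\begin{enumerate}
\item[(i)] $|x_i-x_j|\ge s$ when $i\ne j$.
\item[(ii)] $u$ is $C$-Lipschitz, and $|u(z)-u(y)|\le\log_+|z-y|^2+C$ for all $z,y\in\C$.
\item[(iii)] For every bounded Lipschitz function $f$,
$$\Bigl|\int f\,\diff\nu\Bigr|\le C\int_\C\|\nabla f\|_{L^\infty(D(z;2))}\dA(z).$$
In particular, $|\nu(D(z;R))|\le CR$ for $z\in\C$ and $R\ge1$.
\end{enumerate}
\end{lem}

It is proved in Section \ref{sprel}. Separation is well known \cite{AOC,RS,A}, and is included because the proof is short.

\begin{lem}\label{L2}
\begin{enumerate}
\item[(i)] If $Y$ is a compact set of regular points, then the oscillation of $u$ on $\sqrt n\,Y$ is at most $C=C(Q,Y)$.
\item[(ii)] If every point of $\Sigma$ is regular, then $\F_n\subset\Sigma$ for all large $n$.
\end{enumerate}
\end{lem}

The proof occupies Sections \ref{sscreen} and \ref{sreg}.

\begin{lem}\label{L3}
Let $p\in\Sigma$ be singular and $0<\tau<1$. There are points $p_k\to p$ in $S$ and radii $r_k\to0$ such that $A(S\cap D(p_k;r_k))=\tau r_k^2$, while $S\cap D(p_k;4r_k)$ lies in a strip of width $60\tau r_k$.
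\end{lem}

This is proved in Section \ref{ssing}.

\subsection{Auxiliary facts}
Separation implies that
\begin{equation}\label{lam}
\lambda(z)=\log_+\dist(z,X)^{-2}+O(1),\qquad a_j=u(x_j)+O(1).
\end{equation}
It also gives $0\le M_R\lambda\le C$ for $R\ge1$, because $O(R)$ terms of $\lambda$ are non-zero somewhere on the circle, and each has mean value $O(1/R)$. Hence Jensen's formula and the Lipschitz bound for $u$ yield
\begin{equation}\label{jensen}
2J_n(z/\sqrt n,R)=M_RU(z)-M_1U(z)=M_Ru(z)-u(z)+O(1).
\end{equation}
The disks $D(x_j;s/2)$ have total $m$-measure at most $nKs^2/4<n$. Therefore
\begin{equation}\label{free}
\text{there is }y\in\sqrt n\,\Sigma\text{ with }\dist(y,X)\ge s/2.
\end{equation}

Near $S$, the function $g=Q-\wh Q\ge0$ is a $C^{1,1}$ solution of the obstacle problem $\Delta g=\Delta Q\cdot\1_{\{g>0\}}$, in which $\Delta Q$ is positive and of class $C^1$. We use two standard results on this problem. See \cite{C77,C98,Bl} for the first, and \cite{C98} or \cite[Chapters 3 and 5]{PSU} for the second.

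\begin{fact}\label{caf1}
Near a point of $\d S$ at which $S$ has positive upper density, $S$ is the closed region on one side of a $C^1$ arc.
\end{fact}

Thus the regular points form a relatively open subset of $S$ without isolated points. On a compact set of regular points, each point is the vertex of a closed circular sector contained in $S$, whose angle and radius do not depend on the point.

\begin{fact}\label{caf2}
If $p_k\to p$ in $S$ and $r_k\to0$, then a subsequence of the functions $r_k^{-2}g(p_k+r_k\zeta)$ converges locally uniformly on $\C$ to a function $g_\infty\ge0$ with $\Delta g_\infty=\Delta Q(p)\1_{\{g_\infty>0\}}$. Every such limit is convex.
\end{fact}

\subsection{Proof of Theorem \ref{T1}}\label{pT1}
Part (1) follows from \eqref{jensen} and Lemma \ref{L1}.

(2) By (1) we may assume that $n$ is large. Choose $\delta$ so that $Y=S\cap\overline{D(p;3\delta)}$ consists of regular points. Choose $\eps\le\delta/2$ so that each point of $Y$ is an endpoint of a segment of length $\eps$ in $S$, and put $L=\eps\sqrt n$.

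Let $z$ and $R$ be as in the statement. If $D(\sqrt n\,z;R)$ misses $\Omega$, then $J_n(z,R)=0$. Otherwise pick $q\in\Omega$ in this disk; then $|q/\sqrt n-p|\le2\delta$. Let $\Omega^+$ be the closed $1$-neighbourhood of $\Omega$. By Lemmas \ref{L1} and \ref{L2}, the function $|u-u(q)|$ is at most $C$ on $\Omega^+\cap\overline{D(q;L)}$, and at most $C\log n$ on $\d D(q;L)$. Moreover $u$ is harmonic off $\Omega^+$, and $\Omega^+$ contains a radius of $D(q;L)$. In the disk slit along this radius, the harmonic measure of the circle at a point $\zeta$ is at most $C(|\zeta-q|/L)^{1/2}$. The maximum principle gives
$$|u(\zeta)-u(q)|\le C+C(|\zeta-q|/L)^{1/2}\log n,\qquad\zeta\in D(q;L).$$
The right side is bounded for $|\zeta-q|\le2R$, and \eqref{jensen} proves (2).

(3) Fix a small $\tau$ and take $p_k,r_k$ from Lemma \ref{L3}, with $k$ large. Put $n=\lceil\tau^{-3/2}r_k^{-2}\rceil$ and $R_k=r_k\sqrt n$, so that $\tau^{-3/4}\le R_k\le2\tau^{-3/4}$. If $\F_n$ missed $D(p_k;3r_k)$, part (1) would give
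$$c\tau^{-1/2}\le n\sigma(D(p_k;r_k))\le J_n(p_k,R_k)-J_n(p_k,3R_k)\le\tfrac32\log(1/\tau)+C,$$
which is false for small $\tau$. So there is a point $z\in\F_n\cap D(p_k;3r_k)$. For $t\le R_k$ the disk $D(z;t/\sqrt n)$ lies in $D(p_k;4r_k)$, and the strip condition shows that
$$n\sigma(D(z;t/\sqrt n))\le C\tau R_kt\le C\tau^{1/4}t.$$
Since this disk contains the Fekete point $z$,
$$J_n(z,R)\ge\log R-C\tau^{1/4}R,\qquad1\le R\le\tau^{-3/4}.$$
Now let $\tau\to0$ along a sequence. For each $\tau$ choose $k$ so large that the resulting integers $n$ increase strictly and the points $z=:z_n$ tend to $p$. For all other $n$ put $z_n=p$. \qed

\subsection{Proofs of Theorem \ref{T2} and Corollary \ref{coro}}\label{pT2}
We have
$$U(\sqrt n\,z)=\log|P_n(z)|^2-n\int\log|z-\zeta|^2\,\diff\sigma(\zeta).$$
By \eqref{lam}, condition (c) is thus equivalent to
\begin{equation}\label{bounded}
\sup_n\sup_\C|u|<\infty.
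\end{equation}
This implies (b) by \eqref{jensen}, and (b) implies (a) by Theorem \ref{T1}(3).

Assume (a), and let $n$ be large. By Lemmas \ref{L1} and \ref{L2}(i), there is a number $c_n$ such that $|u-c_n|\le C$ on the closed $1$-neighbourhood of $\sqrt n\,\Sigma$. By Lemma \ref{L2}(ii), $u$ is harmonic on the rest of the Riemann sphere, so the bound holds everywhere. At infinity it reads $|c_n|\le C$. For the finitely many remaining $n$, argue in the same way with $\Omega$ in place of $\sqrt n\,\Sigma$, using only Lemma \ref{L1}(ii). This proves \eqref{bounded}, and the theorem.

The difference in Corollary \ref{coro}(1) equals $\int U(\sqrt n\,z)\Delta f(z)\dA(z)$. Since $|U|\le C+\lambda$ has bounded averages over disks of radius at least one, the estimate follows. For (2), use \eqref{lam} and \eqref{bounded} to write
$$|\ell_j(z/\sqrt n)|=\frac{\e^{(U(z)-a_j)/2}}{|z-x_j|}\,\e^{-(V-W)(z)/2}\asymp\frac{\min\{1,\dist(z,X)\}}{|z-x_j|}\,\e^{-(V-W)(z)/2}.$$
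This is at most $C/(1+|z-x_j|)$, and by separation the sum over $j$ is $O(\sqrt n)$. At the point $y$ in \eqref{free}, each of the $n$ terms is at least $c/\sqrt n$. \qed

\section{Preliminary estimates}\label{sprel}

Here we prove Lemma \ref{L1}, using only competitors which differ from $X$ in a single point.

\subsection{Moving one point}
Replacing $x_j$ by $z\in\Omega$ changes $H$ by $a_j-U_j(z)$, so $U_j\le a_j$ on $\Omega$. Outside $\Omega$ the function $U_j$ is harmonic, and it tends to $-\infty$ at infinity. Hence
\begin{equation}\label{one}
U_j\le a_j\quad\text{on }\C.
\end{equation}
For $i\ne j$, Jensen's formula now gives
$$0\ge M_rU_j(x_j)-a_j\ge2\log_+\frac r{|x_i-x_j|}-Kr^2.$$
The choice $r=K^{-1/2}$ proves Lemma \ref{L1}(i).

Next, $M_1W\le W+K$, and therefore $u\le M_1U+K$. Since $a_j\le u(x_j)$, averaging \eqref{one} over a unit circle gives
\begin{equation}\label{oneu}
u(y)\le u(x_j)+\log_+|y-x_j|^2+K,\qquad y\in\C.
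\end{equation}

\subsection{Proof of Lemma \ref{L1}(ii)}
Let $\omega=\sup_{|z-y|\le1}|u(z)-u(y)|$, which is finite for each $n$. Fix $y$ and put $h(z)=u(z)+\log_+|z-y|^2$. If $|z-y|\le1$, then $h(z)\ge u(y)-\omega$. If $|z-x_j|\le1$, then $\log_+|y-x_j|^2\le\log_+|z-y|^2+\log4$, and \eqref{oneu} gives
$$h(z)\ge u(y)-\omega-K-\log4.$$
Outside these $n+1$ closed disks the continuous function $h$ is superharmonic, and it tends to $+\infty$ at infinity. So the last inequality holds on all of $\C$. By symmetry in $z$ and $y$,
\begin{equation}\label{osc}
|u(z)-u(y)|\le\log_+|z-y|^2+\omega+C.
\end{equation}

It remains to bound $\omega$ and $\nabla u$. Given $y$ and $T\ge1$, put
$$u_T(z)=\sum_{|x_j-y|<T+1}\log_+|z-x_j|^2-\int_{D(y;T)}\log|z-\zeta|^2\,\diff m(\zeta).$$
By separation, $|\nabla u_T|\le CT$ on $D(y;T)$. The function $u-u_T$ is harmonic in this disk, and by \eqref{osc} its oscillation there is at most $\omega+CT^2$. The interior gradient estimate gives $|\nabla u|\le C_0\omega/T+CT$ a.e. on $D(y;T/2)$, where $C_0\ge1$ is an absolute constant. As $y$ is arbitrary,
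$$\omega\le\|\nabla u\|_\infty\le C_0\omega/T+CT.$$
Taking $T=2C_0$, we get $\omega\le C$ and $\|\nabla u\|_\infty\le C$. \qed

\subsection{Proof of Lemma \ref{L1}(iii)}
We may assume that the right side is finite. Since $\nabla u=O(|z|^{-2})$ at infinity, an integration by parts gives
$$\sum_jM_1f(x_j)-\int f\,\diff m=-\frac14\int\nabla f\cdot\nabla u\dA=O\Bigl(\int|\nabla f|\dA\Bigr).$$
Moreover $|f(x_j)-M_1f(x_j)|\le\|\nabla f\|_{L^\infty(D(z;2))}$ for all $z\in D(x_j;s/2)$, and these disks are disjoint. This proves the first assertion. For the second, apply it to $f(\zeta)=\min\{1,(t-|\zeta-z|)_+\}$ with $t=R$ and $t=R+1$. These two functions enclose $\1_{D(z;R)}$, and their $m$-integrals differ by $O(R)$. \qed

\section{Screening in a cone}\label{sscreen}

Fix $\alpha\in(0,\pi/2)$ and $\eps>0$, and put $L=\eps\sqrt n$. We call $q$ a \emph{cone point} if, for some $\theta_0$,
$$\{q+r\e^{\imag\theta};\ 0\le r\le L,\ |\theta-\theta_0|\le\alpha\}\subset\Omega.$$
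In this section $n$ is large, and constants may depend on $Q$, $\alpha$ and $\eps$. By \eqref{one} we have $U\le a_k+\log n+C$ on $\Omega$. We shall see that a cone at either end of the move removes one half of the logarithm.

\begin{lem}\label{move}
Let $y\notin X$ be a cone point, and let $x_k\in X$ satisfy $|y-x_k|\ge2L$. Then
$$U(y)\le a_k+\tfrac12\log n+C.$$
If $x_k$ is also a cone point, then $U(y)\le a_k+C$.
\end{lem}

\subsection{The displacement field}
Let $\psi$ be a smooth non-decreasing function which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $\varphi\ge0$ be smooth and supported in $(-\alpha,\alpha)$, with $\int\varphi\,\diff\theta=\pi$. Given a cone point $q$ and a number $T$ with $1\le T\le L/8$, write $z=q+r\e^{\imag\theta}$ and put
$$\chi(r)=\psi(r/T)-\psi(4r/L),\qquad w(z)=\varphi(\theta-\theta_0)\chi(r)\frac{\e^{\imag\theta}}r,\qquad v=\frac w\rho.$$
We call $v$, extended by zero, the \emph{field at $q$}. It is of class $C^1$. Its support lies in the interior of $\Omega$ and in the annulus $T\le r\le L/2$.

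Write $\jp z=1+|z-q|$. On $\Omega$ we have $\rho\ge c$ and $|\nabla\rho|\le C/\sqrt n\le C/\jp z$. Thus, with constants independent of $T$,
\begin{equation}\label{vb}
|v(z)|\le\frac C{\jp z},\qquad|\nabla v(z)|\le\frac C{\jp z^2},\qquad\Bigl|\frac{v(z)-v(\zeta)}{z-\zeta}\Bigr|\le\frac C{\jp z\jp\zeta}.
\end{equation}
The third bound follows from the second if $|z-\zeta|\le\jp z/2$. Otherwise $\jp z+\jp\zeta\le5|z-\zeta|$, and it follows from the first. Since $v=0$ on $D(q;T)$, we can now fix the constant $T$ so that $v$ and its Lipschitz constant are bounded by $1/4$.

Let $v_i=v(x_i)$. By separation,
\begin{equation}\label{sums}
\sum_i|v_i|\le CL,\qquad\sum_i\frac{\log(1+\jp{x_i})}{\jp{x_i}^3}\le C.
\end{equation}

\subsection{The second variation}
The quadratic term in the Taylor expansion of $H$ at $X$ is
$$B(v)=\sum_i\Bigl(\rho(x_i)|v_i|^2+\re\bigl[\d^2V(x_i)v_i^2\bigr]\Bigr)+\frac12\re\sum_{i\ne j}\Bigl(\frac{v_i-v_j}{x_i-x_j}\Bigr)^2.$$
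The interaction of the displacement with a charge at $q$ is measured by
$$G(v)=\re\sum_{x_i\ne q}\frac{v_i}{x_i-q}.$$

\begin{lem}\label{second}
If $v$ is the field at a cone point $q$, then $G(v)=\log L+O(1)$ and $B(v)=\log L+O(1)$.
\end{lem}

\begin{proof}
We have $G(v)=\int f\,\diff\mu$, where $f=\varphi(\theta-\theta_0)\chi(r)/(\rho r^2)$ satisfies $|\nabla f(z)|\le C\jp z^{-3}$. By Lemma \ref{L1}(iii),
$$G(v)=\int f\,\diff m+O(1)=\int_0^\infty\chi(r)\frac{\diff r}r+O(1)=\log L+O(1).$$

For $x\in\supp v$ put $k_x(\zeta)=(v(x)-v(\zeta))/(x-\zeta)^2$, with $k_x(x)=0$. Using the symmetry of the double sum, we can write
\begin{equation}\label{Bsum}
B(v)=\re\sum_{x_i\in\supp v}v_i\Bigl[\overline{w(x_i)}+\d^2V(x_i)v_i+\int k_{x_i}\,\diff\mu\Bigr].
\end{equation}

\emph{Step 1: replacing $\mu$ by $m$.} We claim that
\begin{equation}\label{comm}
\Bigl|\int k_x\,\diff\nu\Bigr|\le C\,\frac{\log(1+\jp x)}{\jp x^2},\qquad x\in X\cap\supp v.
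\end{equation}
Put $f_x(\zeta)=\psi(|\zeta-x|)k_x(\zeta)$. The difference $k_x-f_x$ vanishes for $|\zeta-x|\ge2$, and by \eqref{vb} it is $O(\jp x^{-2}|\zeta-x|^{-1})$. Since $X$ is separated and $\rho\le K$, its integrals against $\mu$ and $m$ are both $O(\jp x^{-2})$. The function $f_x$ is bounded, and \eqref{vb} gives
$$|\nabla f_x(\zeta)|\le\frac C{(1+|x-\zeta|)^2}\Bigl(\frac1{\jp\zeta^2}+\frac1{\jp x\jp\zeta}\Bigr).$$
The right side changes by a bounded factor when $\zeta$ moves a distance at most $2$. Its integral is $O(\jp x^{-2}\log(1+\jp x))$. To see this, use that $\jp\zeta\ge\jp x/2$ where $|\zeta-x|\le\jp x/2$, and that $5|\zeta-x|\ge\jp x+\jp\zeta$ elsewhere. Lemma \ref{L1}(iii) now gives \eqref{comm}.

By \eqref{vb}, \eqref{sums} and \eqref{comm}, we may replace $\mu$ by $m$ in \eqref{Bsum} at the cost of an error $O(1)$.

\emph{Step 2: an identity.} Let $\Cau f(x)=\int f(\zeta)(x-\zeta)^{-1}\dA(\zeta)$ be the Cauchy transform. Near a point $x\in\supp v$ we have $V=W$, and $m$ has a $C^1$ density there. Hence $\d^2V(x)=-\text{p.v.}\int(x-\zeta)^{-2}\,\diff m(\zeta)$. As $v\,\diff m=w\dA$, it follows that
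$$\d^2V(x)v(x)+\int k_x\,\diff m=-\text{p.v.}\int\frac{w(\zeta)}{(x-\zeta)^2}\dA(\zeta)=\Cau(\d w)(x).$$
Also $\bar w=\Cau(\dbar\bar w)$, because $w$ is smooth and has compact support. Consequently
\begin{equation}\label{Bk}
B(v)=\re\sum_iv_i\,\Cau\kappa(x_i)+O(1),\qquad\kappa:=\d w+\dbar\bar w=\operatorname{div}w.
\end{equation}

\emph{Step 3: the divergence.} Since $w$ points in the radial direction, $\kappa=\varphi(\theta-\theta_0)\chi'(r)/r$. The two terms of $\chi$ give $\kappa=\kappa_1-\kappa_2$, where $\kappa_1$ and $\kappa_2$ are probability densities with respect to $\diff A$. The first is bounded and supported in $r\le2T$. The second is $O(L^{-2})$ and supported in $r\le L/2$. Therefore
$$\Cau\kappa(x)=\frac1{x-q}+O(\jp x^{-2})+O(1/L),\qquad x\in\supp v.$$
Inserting this in \eqref{Bk} and using \eqref{sums}, we obtain $B(v)=G(v)+O(1)$.
\end{proof}

\subsection{Proof of Lemma \ref{move}}
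Let $v'$ be the field at $y$. For the first assertion put $v''=0$ and $N=1$. For the second, let $v''$ be the field at $x_k$ and put $N=2$. The supports of $v'$ and $v''$ are at least $L$ apart. Put $v=v'-v''$, and note that $v(x_k)=0$.

Consider first the configuration $X'=(x_i+v_i)_1^n$. The gradient of $H$ vanishes at $X$, the third derivatives of $V$ are bounded within distance one of $\Omega$, and $|v_i-v_j|\le|x_i-x_j|/2$. Taylor's formula gives
$$H(X')-H(X)=B(v)+O\Bigl(\sum_i|v_i|^3+\sum_{i\ne j}\Bigl|\frac{v_i-v_j}{x_i-x_j}\Bigr|^3\Bigr).$$
The error is $O(1)$, by \eqref{vb} and \eqref{sums} applied to $v'$ and $v''$. Since the supports are $L$ apart, \eqref{sums} also shows that
$$B(v)-B(v')-B(v'')=2\re\sum_{i\ne j}\frac{v_i'v_j''}{(x_i-x_j)^2}=O(1).$$
Lemma \ref{second} thus gives
\begin{equation}\label{cost}
H(X')-H(X)=N\log L+O(1).
\end{equation}

Now let $X''$ be obtained from $X'$ by replacing $x_k$ with $y$. As $V=W$ at both points,
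\begin{align*}
H(X'')-H(X')={}&a_k-U(y)+\log|y-x_k|^2\\
&-2\sum_{i\ne k}\log\Bigl|1+\frac{v_i}{x_i-y}\Bigr|+2\sum_{i\ne k}\log\Bigl|1+\frac{v_i}{x_i-x_k}\Bigr|.
\end{align*}
All the quotients here have modulus at most $1/4$. In the first sum, the points of $\supp v''$ contribute $O(\sum|v_i''|/L)=O(1)$. The points of $\supp v'$ contribute $G(v')+O(1)$, because the quadratic errors are $O(|x_i-y|^{-4})$. The first sum is therefore $\log L+O(1)$. In the same way the second sum is $-(N-1)\log L+O(1)$.

Adding \eqref{cost}, and using that $|y-x_k|\le C\sqrt n$, we find
$$0\le H(X'')-H(X)\le a_k-U(y)+\log n-N\log L+C.$$
Since $\log L=\frac12\log n+O(1)$, both assertions follow. \qed

\section{The regular part of the droplet}\label{sreg}

\subsection{Proof of Lemma \ref{L2}(i)}
By Lemma \ref{L1}(ii) we may assume that $n$ is large. Enlarging $Y$, we may also assume that it contains two distinct points $p',p''$. Choose $\delta>0$ so that $Y'=\{z\in S;\ \dist(z,Y)\le\delta\}$ consists of regular points. Then choose $\alpha$ and $\eps\le|p'-p''|/8$ so that all points of $\sqrt n\,Y'$ are cone points.

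At a cone point $q$ we have $m(D(q;R))\ge cR^2$ for $R\le L$. By Lemma \ref{L1}(iii) there is a constant $R_0$ such that $D(q;R_0)$ meets $X$. Let $X_0$ consist of the points of $X$ within distance $R_0$ of $\sqrt n\,Y$. In view of \eqref{lam} and the Lipschitz bound for $u$, it suffices to show that $|a_j-a_k|\le C$ for $x_j,x_k\in X_0$.

Suppose first that $|x_j-x_k|\ge3L$. Let $y$ be the point on the axis of the cone at $x_j$ with $|y-x_j|=s/2$. Both $y$ and $x_k$ lie in $\sqrt n\,Y'$, so they are cone points. Since $\dist(y,X)=s/2$, we have $U(y)=u(y)+O(1)=a_j+O(1)$. Lemma \ref{move} gives $a_j\le a_k+C$, and the roles of $j$ and $k$ can be exchanged.

Finally, $X_0$ contains two points at least $6L$ apart, namely points near $\sqrt n\,p'$ and $\sqrt n\,p''$. Every point of $X_0$ is at least $3L$ from one of them. The general case follows by applying the first case at most three times. \qed

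\subsection{Proof of Lemma \ref{L2}(ii)}
Now $\Sigma$ is relatively open in $S$, so $S\setminus\Sigma$ is compact. Choose $\alpha$ and $\eps$ so that all points of $\sqrt n\,\Sigma$ are cone points and $\dist(\Sigma,S\setminus\Sigma)\ge2\eps$. Take $y$ as in \eqref{free}. By part (i) and \eqref{lam}, we have $U\le u\le U(y)+C$ on $\sqrt n\,\Sigma$.

Suppose that $x_k\notin\sqrt n\,\Sigma$. The function $U_k$ is subharmonic off $\sqrt n\,\Sigma$ and tends to $-\infty$ at infinity. Hence
$$a_k\le\max_{\sqrt n\,\Sigma}U_k\le U(y)-\log n+C.$$
For large $n$ this contradicts the first assertion of Lemma \ref{move}. \qed

\section{Singular points}\label{ssing}

In this section we prove Lemma \ref{L3}. Recall that $g=Q-\wh Q$.

\subsection{A blow-up with prescribed density}
Since $p\in\Sigma$, there are Lebesgue density points $p_k\in S$ with $p_k\to p$. Put $t_k=|p_k-p|>0$. The ratio $A(S\cap D(p_k;r))/r^2$ tends to $1$ as $r\to0$. For large $k$ it is less than $\tau$ at $r=t_k$, because $D(p_k;t_k)\subset D(p;2t_k)$ and $p$ is singular. It therefore equals $\tau$ at some $r_k<t_k$.

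By Fact \ref{caf2} we may assume that $r_k^{-2}g(p_k+r_k\zeta)\to g_\infty(\zeta)$. The set $Z=\{g_\infty=0\}$ is closed and convex, and contains $0$. Taking Laplacians, we see that the indicator functions of $(S-p_k)/r_k$ converge weak-$*$ in $L^\infty$ to $\1_Z$. In particular,
\begin{equation}\label{area}
A(Z\cap D(0;1))=\tau.
\end{equation}

\begin{lem}
The set $Z$ is unbounded.
\end{lem}

\begin{proof}
Suppose that $Z\subset D(0;T)$. Put $S_k=S\cap D(p_k;Tr_k)$ and $d_k=\dist(p_k,S\setminus S_k)$. Since $g_\infty>0$ for $|\zeta|\ge T$, we have $d_k/r_k\to\infty$. Also $d_k\to0$, because $\sigma(S_k)\to0$ while every neighbourhood of $p$ has positive $\sigma$-measure.

Passing to a subsequence, we may assume that $d_k^{-2}g(p_k+d_k\zeta)$ converges to a convex function $\tilde g\ge0$. It vanishes at $0$ and at some point $\xi$ with $|\xi|=1$, hence on the segment $[0,\xi]$. Define
$$h_k(z)=g(z)+\int_{S_k}\log|z-\eta|^2\,\diff\sigma(\eta),$$
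so that $\Delta h_k=\Delta Q$ in $D(p_k;d_k)$. We examine $h_k$ at the two scales $d_k$ and $r_k$.

Up to additive constants, the functions $d_k^{-2}h_k(p_k+d_k\zeta)$ converge to $\tilde g$ uniformly on $D(0;1)$. Indeed, the integral becomes the potential of a bounded density supported in $|\zeta|\le Tr_k/d_k$. The Laplacians of these functions converge in $C^1(D(0;1))$ to the constant $\Delta Q(p)$. By the interior Schauder estimates, the convergence to $\tilde g$ holds in $C^2$ on $D(0;1/2)$. If $\d_\xi$ denotes the real directional derivative, then $\d_\xi^2\tilde g(0)=0$. Since $r_k/d_k\to0$, we conclude that
\begin{equation}\label{flat}
(\d_\xi^2h_k)(p_k+r_k\zeta)\to0\quad\text{locally uniformly in }\zeta\in\C.
\end{equation}

On the other hand, again up to additive constants, the functions $r_k^{-2}h_k(p_k+r_k\zeta)$ converge pointwise to
$$h(\zeta)=g_\infty(\zeta)+\Delta Q(p)\int_Z\log|\zeta-\eta|^2\dA(\eta).$$
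By \eqref{flat}, the function $t\mapsto h(t\xi)$ is affine on $\R$. But $g_\infty\ge0$ and $A(Z)>0$, so it tends to $+\infty$ in both directions. This is a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{L3}}
Being closed, convex and unbounded, $Z$ contains a ray $\{t\xi;\ t\ge0\}$ with $|\xi|=1$. Let $\zeta\in Z$ with $|\zeta|\le4$, and let $d$ be its distance from the line $\R\xi$. The triangle with vertices $0$, $\xi$, $\zeta/4$ lies in $Z\cap\overline{D(0;1)}$ and has Euclidean area $d/8$. By \eqref{area}, $d\le8\pi\tau<30\tau$.

Thus $g_\infty>0$ on the compact set $\{|\zeta|\le4,\ \dist(\zeta,\R\xi)\ge30\tau\}$. By uniform convergence, this set is disjoint from $(S-p_k)/r_k$ for all large $k$. \qed

\section{Estimates in quadratic mean}\label{smean}

Here we prove Theorem \ref{T3}. The Fourier transform of $\1_{D(0;t)}$ has the form $b_t(\xi)=t^2b(t|\xi|)$, where $b$ is real-analytic, $b(0)\ne0$, and $b(x)=cx^{-3/2}\cos(x-3\pi/4)+O(x^{-5/2})$ as $x\to\infty$. Hence, for $R\ge1$,
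\begin{equation}\label{bessel}
|b_R(\xi)|^2\le\frac{CR}{|\xi|^3},\qquad\frac1R\int_R^{2R}|b_t(\xi)|^2\,\diff t\ge\frac{cR^4}{(1+R|\xi|)^3}\ge\frac{cR}{(1+|\xi|)^3}.
\end{equation}

\subsection{The upper bound}
Put $q=\sqrt n\,p$. Let $\chi$ be smooth and supported in $D(q;4R)$, with $0\le\chi\le1$, $\chi=1$ on $D(q;3R)$, and $|\nabla\chi|\le C/R$. Put $f=\chi\cdot(U-u(q))$. For $z\in D(q;R)$ we have $\nu(D(z;R))=(\Delta f*\1_{D(0;R)})(z)$. Plancherel's theorem and \eqref{bessel} give
$$\int_{D(q;R)}\nu(D(z;R))^2\dA(z)\le CR\int|\xi||\hat f(\xi)|^2\dA(\xi)=C'R\int\frac{\|f(\cdot+h)-f\|_2^2}{|h|^3}\dA(h).$$
The estimate \eqref{upper} says that the left side is $O(R^3)$. It is thus enough to prove
\begin{equation}\label{incr}
\|f(\cdot+h)-f\|_2^2\le CR^2\min\{|h|^{3/2},|h|^{1/2}\}.
\end{equation}

Write $f=\chi\cdot(u-u(q))-\chi\lambda$. The increment of the first term is supported in a set of area $O(R^2)$. By Lemma \ref{L1}(ii), its modulus is at most
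$$C\min\{|h|,\log(2+|h|)\}+C\min\{1,|h|/R\}\log(2+R)\le C\min\{|h|,|h|^{1/4}\}.$$
The second term is $\chi$ times a sum of $O(R^2)$ translates of $\lambda_0=\log_+|z|^{-2}$, whose supports have bounded overlap. Its squared norm is therefore $O(R^2)$, which suffices for $|h|\ge1$. For $|h|\le1$ we have $\|\lambda_0(\cdot+h)-\lambda_0\|_2^2\le C|h|^2\log(2/|h|)$, so the increment has squared norm $O(R^2|h|^{3/2})$. This proves \eqref{incr}. \qed

\subsection{The lower bound}
Let $\eta$ be smooth and supported in $D(0;s)$, with $0\le\eta\le1$ and $\eta=1$ on $D(0;s/2)$. On each of the $n$ disjoint disks $D(x_j;s/2)$ we have $\nu*\eta\ge1-Ks^2>1/2$. So $\|\nu*\eta\|_2^2\ge cn$. Since $|\hat\eta(\xi)|^2\le C(1+|\xi|)^{-3}$, it follows from \eqref{bessel} that
$$\frac1R\int_R^{2R}\|\nu*\1_{D(0;t)}\|_2^2\,\diff t\ge cR\int\frac{|\hat\nu(\xi)|^2}{(1+|\xi|)^3}\dA(\xi)\ge cR\,\|\nu*\eta\|_2^2\ge cRn.$$
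In the original variables this is \eqref{lower}. \qed

\section{The Ginibre potential}\label{sgin}

We finish with the proof of Proposition \ref{gin}. For $Q=|z|^2$ we have $\Omega=\overline{D(0;\sqrt n)}$ and $K=1$, and \eqref{bounded} holds. Fix $j$. After a rotation, $x_j=\sqrt n-d$ with $0\le d\le\sqrt n$.

The function $f=a_j-U_j$ is non-negative by \eqref{one}. It vanishes at $x_j$ and is harmonic off $\Omega$. By \eqref{bounded} we have $f(z)\ge\log|z-x_j|^2-C$, so there is a constant $T\ge1$ with $f(\sqrt n+T)\ge1$. Harnack's inequality in $D(\sqrt n+T;T)$ gives
$$f(\sqrt n+t)\ge\frac t{2T},\qquad0<t<T.$$
In $D(x_j;s)$ the function $f$ is subharmonic, and $M_rf(x_j)\le r^2$ for $r<s$. Poisson's inequality on the circle of radius $r=2|z-x_j|$ gives
$$f(z)\le12|z-x_j|^2,\qquad|z-x_j|<s/2.$$
Take $t=1/(100T)$. If $d\le t$, the two estimates would give $t/(2T)\le48t^2$, which is false. Hence $d>t$, and the first assertion holds with $c=t$. For $R=\sqrt n-c$ we get $E_n(0,R)=n-R^2\ge2cR$. \qed

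\end{document}
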